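# Finiteness of minimal models of Calabi–Yau fiber spaces in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

## Introduction

A *Calabi–Yau fiber space* is a projective morphism $f:X\to S$ with $f_*\mathcal O_X=\mathcal O_S$, where $X$ is $\mathbb Q$-factorial and terminal and $K_X$ is numerically trivial over $S$. Kawamata [Ka] showed that over $\mathbb C$, for $\dim X=3$ and $\dim S>0$, its movable cone has finitely many chambers and faces modulo $\operatorname{Bir}(X/S)$. He deduced that a complex threefold of positive Kodaira dimension has finitely many minimal models up to isomorphism.

In characteristic zero this is now known for relative dimension at most two and any $\dim X$, by Filipazzi–Hacon–Svaldi [FHS], Li–Zhao [LZ], Li [Li] and Moraga–Stark [MS]. Li–Zheng [LZh] construct the fundamental domains. These proofs depend on the log minimal model program. In positive and mixed characteristic the corresponding finiteness of log minimal models is available for threefolds with residue characteristics greater than 5 ([BW], [St]). In higher dimension, flips, abundance and resolution of singularities are all open in general.

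We prove the finiteness of minimal models by a method that uses no minimal model program, and that applies in every dimension and characteristic. Below, $S$ is quasi-projective over an arbitrary field or an excellent Dedekind domain. The numbers $d,\kappa,\nu$ are the dimension, the Kodaira dimension and the numerical Kodaira dimension of the generic fiber of $f$.

**Main Theorem** (Theorem 4.3). *Let $f:X\to S$ be a projective morphism with $f_*\mathcal O_X=\mathcal O_S$, where $X$ is regular and $K_X$ is nef over $S$. Assume one of the following.*

1. *$\kappa\ge d-1$.*
2. *$\kappa=\nu$, and the generic fiber of the Iitaka fibration is a torsor under an abelian variety.*
3. *$\kappa=\nu=d-2$, and the generic fiber of the Iitaka fibration is a smooth surface, other than a K3 or Enriques surface of characteristic 2.*

*Then $X$ has only finitely many regular minimal models over $S$ up to isomorphism.*

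For example, over any field, a smooth projective $n$-fold with nef canonical divisor and Kodaira dimension at least $n-1$ has finitely many smooth minimal models. Here $K_X$ is not assumed semiample, and quasi-elliptic fibrations are allowed. A smooth projective surface with nef canonical divisor over a number field has finitely many regular projective models with nef canonical divisor over the ring of integers, with no prime excluded.

The proof also covers singular models whose Cartier indices and minimal log discrepancies satisfy a given bound. Over $\mathbb C$ such a bound holds automatically, so Kawamata's theorem on minimal models is a special case. In positive and mixed characteristic we do not remove this bound, and we do not treat faces or fundamental domains (Remark 4.4).

There are three steps.

- We separate the ample cones of any two models by a hyperplane attached to a valuation. A uniform bound on log canonical thresholds confines these hyperplanes to a finite set (Theorem 2.2).
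- We prove that bound for all chambers meeting a polyhedral cone, even when the cone reaches the boundary of the big cone (Theorem 2.5). This is the main point. Izumi's theorem and characteristic polynomials of sections take the place of Shokurov's polytopes.
- We move every chamber into such a cone by automorphisms of the generic fiber (§§3, 4).

Controlling all birational models through log canonical thresholds is an idea of Han–Qi–Zhuang [HQZ]. They work over $\mathbb C$ with a big boundary, as does Hashizume [H], who proves finiteness theorems in that setting. The use of translations in the last step follows [Ka, Lemmas 3.5 and 4.3] and [Li].

## 1. Minimal models and valuations

**Definition 1.1.** Let $k$ be a field or an excellent Dedekind domain, and $S$ a normal integral scheme, quasi-projective over $k$. Throughout, $f:X\to S$ is projective with $f_*\mathcal O_X=\mathcal O_S$, the scheme $X$ is integral, $\mathbb Q$-factorial and terminal, and $K_X$ is nef over $S$. We always assume that $X$ has a *resolution*, that is, a proper birational morphism from a regular scheme. This holds if $X$ is regular, if $k$ is a field of characteristic zero, or if $\dim X\le3$ [CP].

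A *marked minimal model* is a projective $S$-scheme $Y$, $\mathbb Q$-factorial and terminal with $K_Y$ nef over $S$, together with a birational map $Y\dashrightarrow X$ over $S$. Two of them are identified if the induced map between them is an isomorphism. We do not assume that $Y$ has a resolution.

The letter $v$ denotes a valuation $\operatorname{ord}_E$, where $E$ is a prime divisor over $X$, and $A(v)$ is its log discrepancy on $X$. For a $\mathbb Q$-divisor $D$ on $X$, we write $D_Y$ for its strict transform, and $v(D_Y)$ for the coefficient of $E$ in the pull-back of $D_Y$. We put $\rho=\dim N^1(X/S)$.

**Lemma 1.2.** *Let $Y$ be a marked minimal model.*

1. *The marking is an isomorphism in codimension one, and every $v$ has log discrepancy $A(v)$ on $Y$.*
2. *Strict transform identifies $N^1(X/S)$ with $N^1(Y/S)$. The number $v(D_Y)-v(D)$ depends only on the class $[D]\in N^1(X/S)$, and it vanishes for $D=K_X$.*

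*Proof.* Let $p:W\to X$ and $q:W\to Y$ be projective birational morphisms with $W$ normal. The negativity lemma holds for excellent schemes [B+, §2].

Write $K_W=p^*K_X+E_p=q^*K_Y+E_q$. The divisor $E_p-E_q$ is $p$-nef and $p_*(E_q-E_p)\ge0$, so $E_q\ge E_p$. By symmetry $E_p=E_q$. Since both models are terminal, $p$ and $q$ have the same exceptional divisors. This proves (1).

If $[D]=0$, then $p^*D-q^*D_Y$ is $q$-exceptional and numerically trivial over $Y$, hence zero. The same holds with $X$ and $Y$ interchanged, which gives (2). $\square$

Thus the relative ample cone of $Y$ is an open cone $\mathcal A(Y)\subset N^1(X/S)$, the *chamber* of $Y$. Distinct marked models have disjoint chambers, since $Y$ is the relative Proj of the section algebra of an ample divisor. The group $\operatorname{Bir}(X/S)$ acts on $N^1(X/S)$. It permutes the chambers by changing the markings.

**Lemma 1.3.** *For each $\mathbb Q$-divisor $D$ on $X$ there is a constant $C$ with $|v(D)|\le CA(v)$ for all $v$.*

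*Proof.* Since $X$ is terminal, passing to a resolution does not increase $A(v)$. So we may assume that $X$ is regular and $D\ge0$. The order of $D$ at a point is upper semicontinuous, hence bounded. After scaling we may assume it is at most 1 everywhere. We show that $v(D)\le A(v)$.

This is clear if the center $x$ of $v$ has codimension one. If it has codimension $c\ge2$, blow up the closed point of $\operatorname{Spec}\mathcal O_{X,x}$. We get a regular scheme $X_1$ with exceptional divisor $E_1$, and the strict transform $D_1$ again has order at most 1 everywhere. Moreover
$$A(v)-v(D)=A_{X_1}(v)-v(D_1)+(c-1-\operatorname{ord}_xD)\,v(E_1)\ \ge\ A_{X_1}(v)-v(D_1).$$
By Zariski's lemma [Ko, Lemma 2.22], the center has codimension one after finitely many such steps. $\square$

**Definition 1.4.** Let $r$ be a positive integer. A minimal model $Y$ has *level $r$* if $rD$ is Cartier for every Weil divisor $D$ on $Y$, and every curve in a closed fiber of $Y\to S$ contains the center of some $v$ with $A(v)\le r$.

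**Example 1.5.** A regular model of dimension $n$ has level $n$, as one sees by blowing up closed points.

A terminal threefold is regular in codimension two [Ko, Theorem 2.29]. If $rD$ is Cartier for all Weil divisors $D$ on it, then it has level $2r$, as one sees by blowing up generic points of curves.

**Definition 1.6.** An *almost regular fibration* of $X$ is a proper $S$-morphism $g:X^\circ\to T^\circ$ with $g_*\mathcal O=\mathcal O$, where $X^\circ\subset X$ is a dense open set and $T^\circ$ is normal and quasi-projective over $S$. We allow $T^\circ$ to be shrunk.

The generic fiber $Z$ of $g$ is a normal projective variety over the function field $F$ of $T^\circ$, and $H^0(Z,\mathcal O_Z)=F$. A divisor on $X$ is *$g$-vertical* if its support misses $Z$. For a prime divisor $P$, this means that $\operatorname{ord}_P$ is nontrivial on $F$. Let $V(g)\subset N^1(X/S)$ be the subspace spanned by the $g$-vertical divisors.

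We call $g$ a *canonical fibration* if $K_Z\equiv0$ and every $g$-vertical prime divisor is a component of an effective divisor whose class in $N^1(X/S)$ is a multiple of $[K_X]$. The multiple may be zero.

**Lemma 1.7.** *A Calabi–Yau fiber space is a canonical fibration. If $\kappa=\nu$, the Iitaka fibration of $X$ over $S$ is a canonical fibration. If $\kappa\ge d-1$, then $\kappa=\nu$.*

*Proof.* A prime divisor that does not dominate $S$ is a component of $f^*Q$ for an effective Cartier divisor $Q$ on $S$. This gives the first assertion. The last holds because $\kappa\le\nu$, and a nef divisor with $\nu=d$ is big.

Assume $\kappa=\nu$, and let $X_\eta$ be the generic fiber of $f$. For sufficiently divisible $m$, let $\pi:W\to X_\eta$ be the normalized blow-up of the base ideal of $|mK_{X_\eta}|$. Write
$$N:=\pi^*(mK_{X_\eta})=M+G,$$
where $M$ is free and $G\ge0$ is supported on the full preimage of the base locus. Let $h:W\to T$ be the Stein factorization of the morphism defined by $M$.

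If $\kappa<d$ and $H$ is ample on $W$, then
$$0\le G\cdot M^\kappa\cdot H^{d-\kappa-1}=N\cdot M^\kappa\cdot H^{d-\kappa-1}\le N^{\kappa+1}\cdot H^{d-\kappa-1}=0.$$
So $G$ does not dominate $T$. This is also true if $\kappa=d$. Hence $h^{-1}(T\setminus h(G))$ is an open subset of $X_\eta$, and $h$ spreads out to an almost regular fibration $g$ with $mK_Z\sim0$.

Let $P$ be a $g$-vertical prime divisor dominating $S$. Its strict transform on $W$ lies in the pull-back of an ample divisor on $T$. So $P_\eta$ is a component of a pluricanonical divisor of $X_\eta$. That divisor extends to an effective divisor on $X$ linearly equivalent to $lK_X+f^*Q$, for some $l$ and some ample $Q$. $\square$

## 2. General results on chambers

**Definition 2.1.** Let $\mathcal Y$ be a set of marked minimal models. A $\mathbb Q$-divisor $D$ on $X$ is *controlled on $\mathcal Y$* if there is a constant $C$ with
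$$|v(D_Y)|\le CA(v)\qquad\text{for all }Y\in\mathcal Y\text{ and all }v.$$

The controlled divisors form a $\mathbb Q$-vector space. By Lemmas 1.2 and 1.3, this space contains $K_X$ and every divisor that is numerically trivial over $S$. Each component of a controlled effective divisor is controlled. In particular, the vertical divisors of a canonical fibration are controlled on every $\mathcal Y$.

**Theorem 2.2.** *Let $D_1,\dots,D_\rho$ be integral divisors whose classes form a basis of $N^1(X/S)$. Suppose that they are controlled on $\mathcal Y$ with constant $C$. Then $\mathcal Y$ contains at most $(4Cr^2+1)^{\rho^2}$ models of level $r$.*

*Proof.* Let $\mathcal L$ be the set of nonzero linear forms $\ell$ on $N^1(X/S)$ such that
$$\ell(D_i)\in\tfrac1r\mathbb Z,\qquad|\ell(D_i)|\le2Cr\qquad(1\le i\le\rho).$$
Then $\#\mathcal L+1\le(4Cr^2+1)^\rho$. The hyperplanes $\ker\ell$ divide $N^1(X/S)$ into at most $(\#\mathcal L+1)^\rho$ open regions, and every chamber meets one of them. It suffices to show that the chambers of two distinct models $Y,Y'\in\mathcal Y$ of level $r$ do not meet the same region.

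Let $H,H'$ be $\mathbb Q$-divisors on $X$ with $[H]\in\mathcal A(Y)$ and $[H']\in\mathcal A(Y')$. The divisor $H'_Y$ is not nef over $S$, for otherwise $[H'+\varepsilon H]$ would lie in both chambers for small $\varepsilon>0$. Choose a curve $\Gamma$ in a closed fiber of $Y\to S$ with $H'_Y\cdot\Gamma<0$. Choose $v$ with center in $\Gamma$ and $A(v)\le r$, and put
$$\ell(D)=v(D_Y)-v(D_{Y'}).$$
By Lemma 1.2 this is a linear form on $N^1(X/S)$. It satisfies the two displayed conditions.

There is an effective $\mathbb Q$-divisor $B\equiv H$ such that $B_Y$ does not contain the center of $v$. Hence $\ell(H)=-v(B_{Y'})\le0$.

Similarly there is an effective $B'\equiv H'$ with $v(B'_{Y'})=0$. The divisor $B'_Y$ contains $\Gamma$, so $\ell(H')=v(B'_Y)>0$. Thus $\ell\in\mathcal L$, and $[H]$ and $[H']$ do not lie in the same region. $\square$

To obtain control we use Izumi's theorem in the following form ([R]; [HS, Theorem 1.2]). *If $u_1,u_2$ are divisorial valuations centered at the maximal ideal of an excellent analytically irreducible local domain $R$, then $u_1\le Cu_2$ on $R\setminus\{0\}$ for some constant $C$.* In residue characteristic zero, estimates like the next one are familiar from [BFJ].

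**Lemma 2.3.** *Let $w$ be a discrete valuation of a field $F$ with excellent valuation ring $\mathcal O$. Let $Z$ be a normal projective variety of dimension $e$ over $F$ with $H^0(Z,\mathcal O_Z)=F$, and $B$ an effective Cartier divisor on $Z$. Let $w_1,w_2$ be real valuations of $F(Z)$ extending $w$, whose residue fields have transcendence degree $e$ over that of $w$. Then there is a constant $c$ such that*
$$|w_1(s)-w_2(s)|\le ct$$
*for all integers $t\ge1$ and all $s\in F(Z)^*$ with $\operatorname{div}(s)+tB\ge0$.*

*Proof.* We may assume $e\ge1$. For each $i$, choose $e$ functions whose $w_i$-residues are algebraically independent. Take a projective model of $Z$ over $\mathcal O$, and normalize the graph of the map to $(\mathbb P^1)^{2e}$ given by these functions. We get a normal projective $\mathcal O$-scheme $\mathcal Z$ on which $w_1$ and $w_2$ are centered at components of the special fiber.

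Write the special fiber as $\sum m_jE_j$. Choose an ample effective Cartier divisor $\mathcal B$ on $\mathcal Z$ that dominates the pull-back of $B$ on the generic fiber.

Let $R$ be the localization of $\bigoplus_tH^0(\mathcal Z,t\mathcal B)$ at its homogeneous maximal ideal. It is normal and excellent, hence analytically irreducible. Blow up $E_j$ in the zero section of the total space of $\mathcal O(-\mathcal B)$. This gives a divisorial valuation $u_j$ centered at the maximal ideal of $R$, with $u_j(\sigma)=\operatorname{ord}_{E_j}(\sigma)+t$ for a section $\sigma$ of $t\mathcal B$.

Multiplying $s$ by a power of a uniformizer does not change $w_1(s)-w_2(s)$. So we may assume that $s$ defines a section $\sigma$ of $t\mathcal B$ which is not divisible by the uniformizer. Then $\operatorname{ord}_{E_j}(\sigma)<m_j$ for some $j$. Izumi's theorem gives $0\le\operatorname{ord}_{E_j}(\sigma)\le c't$ for every $j$, with $c'$ independent of $s$ and $t$. Since $\operatorname{ord}_{E_j}(s)=\operatorname{ord}_{E_j}(\sigma)-t\operatorname{mult}_{E_j}\mathcal B$, the lemma follows. $\square$

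The next lemma shows that the vertical part of a divisor can be absorbed into coefficients taken from the base. No bound on that part is assumed.

**Lemma 2.4.** *Let $g$ be an almost regular fibration with generic fiber $Z$ of dimension $e$ over $F$. Let $B$ be an effective divisor on $X$, and $\mathcal P$ a finite set of $g$-vertical prime divisors. Then there are nonzero rational functions $x_1,\dots,x_e$ on $X$, an effective $g$-vertical divisor $V_0$, and a constant $c$, with the following property.*

*Suppose that $V$ is a divisor with components in $\mathcal P$, that $t\ge1$ is an integer, and that $s\ne0$ satisfies $\operatorname{div}(s)+V+tB\ge0$. Then there is an equation*
$$s^N+\sum_{i=1}^N\ \sum_{|\alpha|\le cit}a_{i\alpha}x^\alpha s^{N-i}=0,\qquad a_{i\alpha}\in F,$$
*in which every nonzero coefficient satisfies $\operatorname{div}(a_{i\alpha})+i(V+tV_0)\ge0$.*

*Proof.* We may assume that $B$ is Cartier. By Noether normalization over $F$, we can choose a dense affine open set $T_0\subset T^\circ$, a dense affine open set $U\subset g^{-1}(T_0)\setminus\operatorname{Supp}B$, and a finite surjective $T_0$-morphism
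$$(x_1,\dots,x_e):U\to\mathbb A^e_{T_0}.$$
Let $\mathcal P'$ be the finite set of prime divisors of $X$ that miss $g^{-1}(T_0)$. They are $g$-vertical. Shrinking $T_0$, we may assume $\mathcal P\subset\mathcal P'$.

Let $s^N+\sum b_is^{N-i}=0$ be the characteristic equation of $s$ for the finite extension $F(Z)/F(x)$. The function $s$ is regular on $U$ and $\mathcal O(T_0)[x]$ is normal. Hence $b_i=\sum_\alpha a_{i\alpha}x^\alpha$ with $a_{i\alpha}\in\mathcal O(T_0)$.

Up to sign, $b_i$ is the $i$-th elementary symmetric function of the conjugates of $s$, counted with multiplicity. So for any real valuation $u$ of $F(x)$,
$$u(b_i)\ge i\min_{u'}u'(s),\tag{1}$$
where $u'$ runs through the finitely many extensions of $u$ to $F(Z)$.

First take $u=-\deg$. Each $u'$ is trivial on $F$, so it has a center on $Z$. Since $V$ misses $Z$, we have $u'(s)\ge-t\,u'(B|_Z)$. By (1), $\deg b_i\le cit$ for a constant $c$.

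Next let $P\in\mathcal P'$, and let $w$ be the restriction of $\operatorname{ord}_P$ to $F$. Choose a normal model of $T^\circ$, projective over $S$, over which a modification of $X$ is flat. The strict transform of $P$ maps onto a prime divisor of this model, with generic fiber of dimension $e$. Hence $w$ has an excellent valuation ring, and the residue field of $P$ has transcendence degree $e$ over that of $w$.

Take for $u$ the Gauss extension of $w$, defined by $u(\sum a_\alpha x^\alpha)=\min w(a_\alpha)$. Lemma 2.3 applies to $\operatorname{ord}_P$ and each $u'$. Since $\operatorname{ord}_P(s)\ge-\operatorname{mult}_P(V+tB)$, it gives
$$u'(s)\ge-\operatorname{mult}_PV-c_Pt$$
for a positive integer $c_P$ independent of $V$, $t$ and $s$. By (1),
$$\operatorname{ord}_P(a_{i\alpha})\ge-i(\operatorname{mult}_PV+c_Pt).$$
The $a_{i\alpha}$ have no poles along divisors outside $\mathcal P'$. So $V_0=\sum_{P\in\mathcal P'}c_PP$ has the required property. $\square$

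**Theorem 2.5.** *Let $g$ be a canonical fibration with generic fiber $Z$. Let $L_1,\dots,L_m$ be $\mathbb Q$-divisors on $X$ whose restrictions to $Z$ are semiample, and put*
$$\Pi=V(g)+\sum_i\mathbb R_{\ge0}[L_i].$$
*Let $\mathcal Y$ be the set of marked minimal models whose chambers meet $\Pi$. Then every divisor on $X$ is controlled on $\mathcal Y$. In particular, $\mathcal Y$ contains finitely many models of each level.*

*Proof.* Multiplying $L_i$ by a positive integer, or adding a principal or $g$-vertical divisor to it, does not change $\Pi$. So we may assume that each $L_i$ is effective and integral, and that $L_i|_Z$ is free. Put $B=\sum L_i$.

Fix an ample Cartier divisor $Q$ on $S$. Fix a finite set $\mathcal P_0$ of $g$-vertical prime divisors which spans $V(g)$ and contains the components of $f^*Q$.

Let $Y\in\mathcal Y$. Its chamber is open, so it contains the class of a divisor
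$$H=V+\sum_it_iL_i,$$
where the $t_i$ are positive integers and $V$ is integral with components in $\mathcal P_0$. After adding a multiple of $f^*Q$ and scaling, we may assume that $H_Y$ is Cartier and globally generated. We divide $\mathcal Y$ into finitely many subsets according to the ordering of the $t_i$. So we may assume that $\mathcal Y$ is nonempty, and that $t_1\ge\dots\ge t_m$ for all its members.

Let $Z\to T_j$ be the Stein factorization of the morphism defined by $(L_1+\dots+L_j)|_Z$. It spreads out to an almost regular fibration $g_j$ of $X$, with $g_0=g$. The divisors $L_1,\dots,L_j$ are $g_j$-vertical, because they are effective and their sum is trivial on the generic fiber of $g_j$. Since $H$ is big over $S$, the divisor $B|_Z$ is big. So $g_m$ is birational and every divisor is $g_m$-vertical.

We prove by induction on $j$ that all $g_j$-vertical divisors are controlled on $\mathcal Y$. The case $j=0$ was noted in Definition 2.1.

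Let $j\ge1$. We first show that $L_j$ is controlled. Apply Lemma 2.4 to $g_{j-1}$, to $B$, and to the set consisting of $\mathcal P_0$ and the components of $L_1,\dots,L_{j-1}$. We obtain $x_1,\dots,x_e$, $V_0$ and $c$, all independent of $Y$.

Fix $Y\in\mathcal Y$ and $v$. Write $H=V'+H'$, where
$$V'=V+\sum_{i<j}t_iL_i,\qquad t_jL_j\le H'=\sum_{i\ge j}t_iL_i\le t_jB.$$
Choose a global section $s$ of $\mathcal O_Y(H_Y)$ that generates it at the center of $v$. As a rational function, it satisfies
$$\operatorname{div}(s)+V'+t_jB\ge0,\qquad v(s)=-v(V'_Y)-v(H'_Y).$$

In the equation of Lemma 2.4, some term other than $s^N$ has value at most $Nv(s)$. For that term,
$$i\,v(s)\ge v(a_{i\alpha})+v(x^\alpha).$$
The inequality $\operatorname{div}(a_{i\alpha})+i(V'+t_jV_0)\ge0$ is a condition in codimension one, so it also holds on $Y$. Therefore
$$v(s)\ge-v(V'_Y)-t_j\,v((V_0)_Y)-ct_j\sum_l|v(x_l)|.$$
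Comparing with the value of $v(s)$, the term $v(V'_Y)$ cancels. Dividing by $t_j$, we get
$$0\le v((L_j)_Y)\le v((V_0)_Y)+c\sum_l|v(x_l)|.$$
The divisor $V_0$ is controlled by induction, and so are the principal divisors $\operatorname{div}(x_l)$. Hence $L_j$ is controlled.

Now let $P$ be a $g_j$-vertical prime divisor that meets $Z$. Then $P|_Z$ does not dominate $T_j$, so it is a component of a member of $|n(L_1+\dots+L_j)|_Z|$ for some $n>0$. The closure of this member in $X$ is linearly equivalent to $n(L_1+\dots+L_j)$ plus a $g$-vertical divisor. It is effective and controlled, so $P$ is controlled.

This completes the induction. The last assertion follows from Theorem 2.2. $\square$

Over $\mathbb C$, control already bounds the level. The argument is the one used in [HQZ].

**Proposition 2.6.** *Suppose that $k=\mathbb C$ and that every divisor on $X$ is controlled on $\mathcal Y$. Then the members of $\mathcal Y$ have a common level.*

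*Proof.* Put $n=\dim X$. The local volume of a closed point $y\in Y$ is the infimum of $A(v)^n\operatorname{vol}(v)$ over divisorial valuations centered at $y$ [LX]. If it is at least $\varepsilon$, then the Cartier indices of $\mathbb Q$-Cartier Weil divisors at $y$ and the minimal log discrepancy at $y$ are bounded in terms of $n$ and $\varepsilon$ ([XZ1, Corollary 1.4], [XZ2, Theorem 1.3]). So it suffices to bound the local volumes from below.

Let $W$ be a smooth projective compactification of a projective resolution of $X$, and $M$ a very ample divisor on $W$. Members of $|mM|$ have order at most $mM^n$ at every point. By the proof of Lemma 1.3, $v(s)\le mC_1A(v)$ for all nonzero $s\in H^0(W,mM)$, regarded as rational functions.

The divisor $D$ on $X$ induced by $M$ is controlled. Hence $v(s)+m\,v(D_Y)\le mC_2A(v)$, with $C_2$ independent of $Y$, $v$, $m$ and $s$.

If $v$ is centered at $y$ and $mD_Y$ is Cartier, it follows that $H^0(W,mM)$ injects into $\mathcal O_{Y,y}/\{v>mC_2A(v)\}$. Letting $m\to\infty$ gives $A(v)^n\operatorname{vol}(v)\ge M^n/C_2^n$. $\square$

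## 3. Genus one and abelian fiber spaces

From now on $g$ is a canonical fibration with generic fiber $Z$ over $F$. We write $\bar Z=Z_{\bar F}$. Let $P(Z)\subset\operatorname{Pic}(Z)_{\mathbb Q}$ be the subspace of numerically trivial classes.

**Definition 3.1.** We consider three conditions on $Z$.

- **(M)** Every linear system on $Z$ without fixed components is nef.
- **(C)** There are finitely many semiample divisors on $Z$ such that the $\operatorname{Aut}_F(Z)$-translates of the cone they span in $N^1(Z)$ cover the ample cone.
- **(T)** There is a commutative subgroup $G\subset\operatorname{Aut}_F(Z)$, acting trivially on $N^1(Z)$ and on $P(Z)$, such that for each ample $L$ the classes $\gamma^*L-L$ ($\gamma\in G$) span $P(Z)$.

Condition (M) holds if $\dim Z\le2$. It also holds for torsors under abelian varieties, on which every effective divisor is nef.

**Proposition 3.2.** *If $Z$ satisfies (M), (C) and (T), then for each $r$ there are finitely many marked minimal models of level $r$ modulo $\operatorname{Bir}(X/S)$. If $k=\mathbb C$, the same holds for all marked minimal models.*

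*Proof.* By Theorem 2.5 and Proposition 2.6, it suffices to find a cone $\Pi$ as in Theorem 2.5 that meets a translate of every chamber.

We have $\operatorname{Aut}_F(Z)\subset\operatorname{Bir}(X/S)$. Taking closures of divisors defines an equivariant linear map
$$\iota:\operatorname{Pic}(Z)_{\mathbb Q}\to N^1(X/S)/V(g),$$
whose image has finite dimension over $\mathbb Q$.

Let $L_1,\dots,L_m$ be the divisors in (C). By (T), the expression $\theta(\gamma,L)=\gamma^*L-L$ is additive in each variable and depends only on the numerical class of $L$. We extend it linearly to $\gamma\in G\otimes\mathbb Q$, and put
$$\Theta(\gamma)=\bigl(\iota\theta(\gamma,L_i)\bigr)_{1\le i\le m}.$$
Choose $\gamma_1,\dots,\gamma_q\in G$ whose images span $\Theta(G\otimes\mathbb Q)$. For $\epsilon\in\{0,1\}^q$ put $\gamma_\epsilon=\prod_j\gamma_j^{\epsilon_j}$. Let $\Pi$ be the cone generated by $V(g)$ and the closures of the semiample divisors $\gamma_\epsilon^*L_i$.

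Let $[H]$ be a rational class in a chamber $\mathcal A(Y)$. After subtracting a small ample divisor of $X$ it still lies in $\mathcal A(Y)$, so a multiple of the difference has no fixed components on $Z$. By (M), $H|_Z$ is ample.

By (C), after applying an automorphism we may assume that $H|_Z\equiv L:=\sum t_iL_i$ with $t_i\in\mathbb Q_{\ge0}$. By (T), $H|_Z=L+\theta(\xi,L)$ in $\operatorname{Pic}(Z)_{\mathbb Q}$ for some $\xi\in G\otimes\mathbb Q$. Write $\Theta(\xi)=\sum\xi_j\Theta(\gamma_j)$.

Pulling back $H$ by $\gamma_j^{\pm1}$ changes $\xi_j$ by $\pm1$. So we may assume $0\le\xi_j\le1$. Then $(\xi_j)$ is a convex combination $\sum\lambda_\epsilon\epsilon$ of the vertices of the unit cube, and
$$\iota(H|_Z)=\sum_{i,\epsilon}t_i\lambda_\epsilon\,\iota(\gamma_\epsilon^*L_i).$$
Thus $[H]\in\Pi$. $\square$

The field $F$ is usually imperfect. The next two lemmas pass from $\bar F$ to $F$.

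**Lemma 3.3.** *If every nef divisor on $\bar Z$ is numerically equivalent to a semiample $\mathbb Q$-divisor, then the same is true on $Z$.*

*Proof.* Let $L$ be nef on $Z$. After scaling, $L\equiv L'$ for a semiample line bundle $L'$ defined over a finite extension $F'/F$. The norm of $L'$ is a line bundle on $Z$. Over $\bar F$ it becomes a product of $[F':F]$ conjugates of $L'$, counted with multiplicity. So it is semiample and numerically equivalent to $[F':F]L$. $\square$

**Lemma 3.4.** *Suppose that $Z$ is smooth, and that an abelian variety $J$ over $F$ with $\dim J\ge\dim\operatorname{Pic}_{Z/F}$ acts faithfully on $Z$. Then (T) holds with $G=J(F)$.*

*Proof.* The reduced identity component $J'$ of $\operatorname{Pic}_{Z/F}$ is an abelian variety over $F$ [Br, Lemma 3.3.7]. Since $J$ is connected, it acts trivially on $N^1(\bar Z)$ and, by rigidity, on $J'$. Every numerically trivial line bundle has a power in $J'(F)$. So $P(Z)\subset J'(F)\otimes\mathbb Q$, and $G$ acts trivially on $P(Z)$.

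Let $L$ be ample. The map $\gamma\mapsto\gamma^*L-L$ is a homomorphism $\theta_L:J\to J'$. An orbit map $o:J_{\bar F}\to\bar Z$ is finite, and $o^*\circ\theta_L$ is the polarization defined by the ample bundle $o^*L$. So $\theta_L$ has finite kernel and is an isogeny. It therefore induces a bijection $J(F)\otimes\mathbb Q\to J'(F)\otimes\mathbb Q$. $\square$

**Theorem 3.5.** *The conclusions of Proposition 3.2 hold if $\dim Z\le1$, or if $Z$ is a torsor under an abelian variety.*

*Proof.* Let $Z$ be a torsor under $J$. Lemma 3.4 gives (T), so we must prove (C).

We use the argument of Prendergast-Smith [PS]. The space $N^1(J)$ is the part of $\operatorname{End}_F(J)\otimes\mathbb R$ fixed by a Rosati involution $x\mapsto x'$. The ample classes are the positive definite elements, and an automorphism $\gamma$ acts by $x\mapsto\gamma'x\gamma$.

The following holds for any order in a semisimple $\mathbb Q$-algebra with a positive involution, by Ash's reduction theory ([AMRT, Chapter II], [PS, §4]). *For each subgroup of finite index in the unit group, there is a rational polyhedral cone of positive semidefinite elements whose translates cover the positive definite cone.*

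The class of $Z$ in $H^1(F,J)$ is killed by an integer $N\ge1$. So $Z=(J\times Z_0)/J[N]$ for a $J[N]$-torsor $Z_0$ in the flat topology. Multiplication by $N$ induces a finite morphism $\pi:Z\to J$. The map $\pi^*:N^1(J)\to N^1(Z)$ identifies the ample cones: it does so over $\bar F$, and its inverse is a multiple of the norm.

The units of $\operatorname{End}_F(J)$ congruent to 1 modulo $N$ have finite index, and they act on $Z$ compatibly with $\pi$. So the translates of one rational polyhedral cone of nef classes cover the ample cone of $Z$. A nef line bundle on $J_{\bar F}$ is numerically the pull-back of an ample class from a quotient. Lemma 3.3 now gives (C).

This covers $\dim Z=0$ and smooth curves. It remains to treat a regular curve $Z$ that is not smooth. Only (T) needs proof.

Let $\Gamma$ be the normalization of $\bar Z_{\rm red}$. Since $Z$ is not geometrically normal, the pull-back of $K_Z$ is linearly equivalent to $K_\Gamma$ plus a nonzero effective divisor [T]. Hence $\Gamma\cong\mathbb P^1$. The map $\Gamma\to\bar Z$ is a finite universal homeomorphism in positive characteristic, so pull-back of line bundles has torsion kernel. Thus $P(Z)=0$, and (T) holds with $G$ trivial. $\square$

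## 4. K3, Enriques and hyperelliptic fiber spaces

We now assume that $Z$ is a smooth surface. Smoothness is automatic if $\operatorname{char}F=0$, since terminal schemes are regular in codimension two. By [BM], $\bar Z$ is an abelian, K3, Enriques, hyperelliptic or quasi-hyperelliptic surface.

For K3 surfaces the following lemma is due to Bright–Logan–van Luijk [BLL]. We give an argument that also covers Enriques surfaces.

**Lemma 4.1.** *If $\operatorname{char}F\ne2$ and $\bar Z$ is a K3 or Enriques surface, then $Z$ satisfies (C).*

*Proof.* Put $\Gamma=\operatorname{Aut}(\bar Z)$, and let $\mathcal A$ be the ample cone of $\bar Z$. There is a rational polyhedral cone $\Sigma$ of nef classes with $\Gamma\Sigma\supset\mathcal A$. This is proved in [Ste] and [LM] for K3 surfaces; see [BMS] for Enriques surfaces.

We have $H^0(\bar Z,T_{\bar Z})=0$, by [RS] applied to $\bar Z$ or its étale K3 cover. So the automorphism scheme of $Z$ is étale. Hence the absolute Galois group $\mathcal G$ of $F$ acts on $\Gamma$ with open stabilizers, its fixed subgroup is $\operatorname{Aut}_F(Z)$, and $\Gamma$ acts on $N^1(\bar Z)$ with finite kernel. The group $\mathcal G$ acts on $N^1(\bar Z)$ through a finite quotient. Enlarging $\Sigma$, we may assume that it is $\mathcal G$-stable.

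By the Siegel property [Lo, Theorem 3.8], for any two rational polyhedral cones $\Sigma_1,\Sigma_2$ of nef classes, only finitely many $\gamma\in\Gamma$ satisfy $\gamma\Sigma_1\cap\Sigma_2\cap\mathcal A\ne\emptyset$. In particular,
$$\Gamma_0=\{\gamma\in\Gamma:\gamma\Sigma\cap\Sigma\cap\mathcal A\ne\emptyset\}$$
is finite, and the translates of $\Sigma$ form a locally finite closed cover of $\mathcal A$. Since $\mathcal A$ is connected, $\Gamma_0$ generates $\Gamma$. So $\mathcal G$ acts on $\Gamma$ through a finite quotient.

Let $h$ be an ample class in $N^1(Z)$, and choose $\gamma\in\Gamma$ with $\gamma h\in\Sigma$. For $\sigma\in\mathcal G$ we have $\sigma(\gamma)h=\sigma(\gamma h)\in\Sigma$. Hence
$$c_\gamma(\sigma):=\sigma(\gamma)\gamma^{-1}\in\Gamma_0.$$
Only finitely many functions $c_\gamma$ can arise in this way. Let them be represented by $\gamma_1,\dots,\gamma_q$.

If $c_\gamma=c_{\gamma_i}$, then $\gamma_i^{-1}\gamma$ is $\mathcal G$-invariant. So it belongs to $\operatorname{Aut}_F(Z)$, and it carries $h$ into the rational polyhedral cone $\gamma_i^{-1}\Sigma\cap N^1(Z)$. Nef divisors on K3 and Enriques surfaces are semiample. By Lemma 3.3, the generators of these $q$ cones give the divisors required in (C). $\square$

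**Theorem 4.2.** *The conclusions of Proposition 3.2 hold if $Z$ is a smooth surface, other than a K3 or Enriques surface of characteristic 2.*

*Proof.* Condition (M) holds. If $\bar Z$ is abelian, then $Z$ is a torsor and Theorem 3.5 applies. If $\bar Z$ is K3 or Enriques, then $P(Z)=0$, so (T) is trivial, and (C) is Lemma 4.1.

In the remaining cases $\bar Z=(E\times C)/\Lambda$. Here $E$ is an elliptic curve, $C$ is an elliptic or cuspidal curve, and $\Lambda$ is a finite subgroup scheme of $E$ [BM]. The Picard number of $\bar Z$ is two, and its nef cone is spanned by the fibers of the projections to $E/\Lambda$ and $C/\Lambda$. So the nef cone of $Z$ is rational polyhedral, and (C) follows from Lemma 3.3.

Since $\bar Z$ is not birationally ruled, no nontrivial smooth connected affine group acts faithfully on it. So $\operatorname{Aut}^0_{Z/F}$ is proper. Its reduced subscheme $J$ is an abelian variety whose formation commutes with field extension [Br, Lemma 3.3.7]. The curve $E$ acts nontrivially on $\bar Z$, so $\dim J\ge1=\dim\operatorname{Pic}_{Z/F}$. Lemma 3.4 gives (T). $\square$

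**Theorem 4.3.** *Let $f:X\to S$ be as in Definition 1.1, and assume one of the conditions (1)–(3) of the Main Theorem. Then for each $r$ there are finitely many chambers of marked minimal models of level $r$ modulo $\operatorname{Bir}(X/S)$. In particular, each of the following sets is finite up to isomorphism over $S$:*

- *(a) the regular minimal models of $X$;*
- *(b) if $\dim X=3$, the minimal models on which a given positive multiple of every Weil divisor is Cartier;*
- *(c) if $k=\mathbb C$, all minimal models of $X$.*

*Proof.* By Lemma 1.7, the Iitaka fibration is a canonical fibration. In cases (1) and (2) apply Theorem 3.5, and in case (3) apply Theorem 4.2. Marked models in the same $\operatorname{Bir}(X/S)$-orbit are isomorphic over $S$. Statements (a) and (b) follow from Example 1.5, and (c) from the last assertion of Proposition 3.2. $\square$

**Remark 4.4.** Statement (c) is already known. For threefolds over a point, together with abundance, it gives [Ka, Theorem 4.5].

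The statement one would like is the finiteness of all minimal models, with arbitrary fibers and in every characteristic. Two things are missing.

- Proposition 2.6 uses the theorems of Xu and Zhuang on local volumes. We have no substitute for them in positive or mixed characteristic.
- We have verified the conditions of Definition 3.1 only for the fibers listed above. Non-smooth surfaces, and K3 or Enriques surfaces of characteristic 2, are covered only when (C) and (T) are known for them. For general Calabi–Yau fibers of dimension at least three we prove nothing new, even over $\mathbb C$.
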